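\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbf{Z}_{n}}
\newcommand{\eps}{\varepsilon_{0}}

\title{A Short Proof of the Lower Bounds on the Generalized Central Moments of the Optimal Alignment Score}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Gong, Houdr\'{e} and Lember on the generalized central moments of the optimal alignment score of two random sequences. Both their fast convergence theorem and their uniform approximation theorem follow from one telescoping inequality. The latter needs, in addition, only the triangle inequality and Jensen's inequality, and is obtained with better constants. We then recover the applications to the longest common subsequence of biased binary strings, including the local upper bound on the rate function. These applications rest on an estimate of Lember and Matzinger, of which we also give a short proof.
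\end{abstract}

\section{Introduction}

Let $\mathbf{X}_{n}=(X_{1},\ldots,X_{n})$ and $\mathbf{Y}_{n}=(Y_{1},\ldots,Y_{n})$ be random strings over a finite alphabet $\mathcal{A}$, and write $\Z:=(\mathbf{X}_{n},\mathbf{Y}_{n})$. For a scoring function $S:\mathcal{A}\times\mathcal{A}\to\mathbb{R}^{+}$ and a gap price $\delta\in\mathbb{R}$, their {\it optimal alignment score} is
\begin{align*}
L_{n}=L_{n}(\Z):=\max\left(\sum_{i=1}^{k}S(X_{\pi_{i}},Y_{\nu_{i}})+\delta(n-k)\right),
\end{align*}
the maximum being over $0\leq k\leq n$ and over all indices $\pi_{1}<\cdots<\pi_{k}$ and $\nu_{1}<\cdots<\nu_{k}$ in $\{1,\ldots,n\}$. The choice $S(a,b)=\mathbf{1}_{\{a=b\}}$ and $\delta=0$ gives the length of the {\it longest common subsequences} (LCS). We are interested in lower bounds on
\begin{align*}
\E\,\Phi(|L_{n}-\mu_{n}|),\qquad\mu_{n}:=\E L_{n},
\end{align*}
where, here and below, $\Phi:[0,\infty)\to[0,\infty)$ is an arbitrary convex nondecreasing function.

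\subsection{A Review of Earlier Results}

For the LCS of two independent i.i.d.\ sequences, Chv\'{a}tal and Sankoff~\cite{CS} showed that $\mu_{n}/n$ has a limit $\gamma^{*}$, and Steele~\cite{Steele} showed that the variance is $O(n)$. Lember and Matzinger~\cite{LM} obtained a matching lower bound for binary strings in which ones are rare. The hard step in their work is to prove that turning a random one into a zero tends to increase the score. Houdr\'{e} and Ma~\cite{HM} treated larger alphabets and all moments, with explicit constants. Taking the hard step as a hypothesis, Deslandes and Houdr\'{e}~\cite[Section 4.2]{DH} gave another derivation of the variance bound.

Lember, Matzinger and Torres~\cite{LMT} put the method in abstract form: a random transformation moves a statistic $U_{n}$ from one value to the next, and typically increases the score, so that $\E(L_{n}\,|\,U_{n})$ inherits the fluctuations of $U_{n}$. The main result of Gong, Houdr\'{e} and Lember~\cite{GHL} is a lower bound on $\E\,\Phi(|L_{n}-\mu_{n}|)$ in this setting, and it has two forms. In the {\it fast convergence} form \cite[Theorem 3.4]{GHL}, the transformation fails so rarely that the conditional mean is increasing. In the more difficult {\it uniform approximation} form \cite[Theorem 3.6]{GHL}, the failure probability may tend to zero arbitrarily slowly. There, the proof separates good values of $U_{n}$ from bad ones, splits the good values into intervals, estimates how much the images of these intervals overlap, and counts well separated points in their union. Lember, Matzinger, Sova and Zucca~\cite{LMSZ} generalized that proof to allow for a second statistic.

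Our aim is to show that this construction can be dispensed with. The failures at different values of $U_{n}$ are disjoint events, so that their effects can simply be added up. The resulting proof of both forms of the main result is entirely contained in Section~\ref{sec:main}. The remaining sections concern the applications. In Section~\ref{sec:LCS} we treat the binary LCS case, and we prove, rather than quote, the estimate of~\cite{LM} that is used in~\cite{GHL}. In Section~\ref{sec:rate} we bound the rate function, and Section~\ref{sec:disc} comments on the scope of the argument.

\section{Lower Bounds on Generalized Moments}\label{sec:main}

\subsection{The Conditional Mean on the Set $\mathcal{U}_{n}$}

Let $U_{n}$ be an integer-valued function of $\Z$, and let $\mathcal{U}_{n}=\{u_{1}<\cdots<u_{m}\}$ be a set of $m=m(n)\geq 2$ of its values. Let $\mathcal{R}$ be a random transformation of pairs of strings, whose randomness is independent of $\Z$. The following hypotheses are those of~\cite{GHL}. (The condition $m\geq 2$ is implicit there, since otherwise (i) is void.)

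\begin{assumption}\label{ass}
There are a constant $A>0$ and numbers $\varphi(n)>0$ such that:
\begin{itemize}
\item[(i)] for $i<m$, the law of $\mathcal{R}(\Z)$ given $U_{n}=u_{i}$ is the law of $\Z$ given $U_{n}=u_{i+1}$;
\item[(ii)] $L_{n}(\mathcal{R}(\Z))-L_{n}(\Z)\geq-A$;
\item[(iii)] $\P(U_{n}=u)\geq\varphi(n)$, for every $u\in\mathcal{U}_{n}$.
\end{itemize}
\end{assumption}

Fix $\eps>0$, and set
\begin{align*}
\ell_{n}(u):=\E(L_{n}\,|\,U_{n}=u),\qquad G_{n}:=\E\big(L_{n}(\mathcal{R}(\Z))-L_{n}(\Z)\,\big|\,\Z\big),\qquad\Delta_{n}(\eps):=\P(G_{n}<\eps).
\end{align*}
As in~\cite{GHL}, we start from the conditional Jensen inequality,
\begin{align}\label{eq:Jensen}
\E\,\Phi(|L_{n}-\mu_{n}|)\geq\sum_{i=1}^{m}\Phi(|\ell_{n}(u_{i})-\mu_{n}|)\,\P(U_{n}=u_{i}).
\end{align}

\begin{lemma}\label{lem:key}
Under Assumption~\ref{ass}, for all $1\leq i\leq j\leq m$,
\begin{align}\label{eq:key}
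\ell_{n}(u_{j})-\ell_{n}(u_{i})\geq\eps(j-i)-D_{n},\qquad\text{where }\,D_{n}:=\frac{(A+\eps)\Delta_{n}(\eps)}{\varphi(n)}.
\end{align}
\end{lemma}

\noindent\textbf{Proof.} By (ii), $G_{n}\geq\eps-(A+\eps)\mathbf{1}_{\{G_{n}<\eps\}}$. Hence, by (i) and (iii),
\begin{align*}
\ell_{n}(u_{k+1})-\ell_{n}(u_{k})=\E(G_{n}\,|\,U_{n}=u_{k})\geq\eps-\frac{A+\eps}{\varphi(n)}\,\P(G_{n}<\eps,\,U_{n}=u_{k}).
\end{align*}
Sum over $i\leq k<j$. The events on the right are disjoint subsets of $\{G_{n}<\eps\}$.\hfill$\Box$

\subsection{Fast Convergence}

Applying \eqref{eq:key} to neighboring indices gives \cite[Theorem 3.4]{GHL}. The interpolation in the proof is essentially the one used there.

\begin{theorem}\label{thm:fast}
Let Assumption~\ref{ass} hold, let $\Delta_{n}(\eps)=o(\varphi(n))$, and let $k_{0}:=\max_{i<m}(u_{i+1}-u_{i})$. For all large $n$, there is $a_{n}\in[u_{1},u_{m}]$ such that, for every $\Phi$,
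\begin{align*}
\E\,\Phi(|L_{n}-\mu_{n}|)\geq\sum_{i=1}^{m}\Phi\left(\frac{\eps|u_{i}-a_{n}|}{2k_{0}}\right)\P(U_{n}=u_{i})\geq\varphi(n)\sum_{i=1}^{m}\Phi\left(\frac{\eps|u_{i}-a_{n}|}{2k_{0}}\right).
\end{align*}
\end{theorem}

\noindent\textbf{Proof.} For large $n$, $D_{n}\leq\eps/2$. By \eqref{eq:key}, the piecewise linear function $g$ through the points $(u_{i},\ell_{n}(u_{i}))$ then has slope at least $\eps/(2k_{0})$. Let $g(a_{n})$ be the point of the interval $g([u_{1},u_{m}])$ nearest to $\mu_{n}$. Then $|g(u_{i})-\mu_{n}|\geq|g(u_{i})-g(a_{n})|\geq\eps|u_{i}-a_{n}|/(2k_{0})$, and \eqref{eq:Jensen} applies.\hfill$\Box$

\subsection{Uniform Approximation}

Applying \eqref{eq:key} to indices about $m/2$ apart gives \cite[Theorem 3.6]{GHL}, whose two lower bounds are the expressions in \eqref{eq:old}.

\begin{theorem}\label{thm:unif}
Let Assumption~\ref{ass} hold, and let $m(n)\geq c/\varphi(n)$ for a constant $c>0$. Whenever
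\begin{align}\label{eq:threshold}
\Delta_{n}(\eps)\leq\frac{2c\,\eps}{45(A+\eps)},
\end{align}
and hence for all large $n$ if $\Delta_{n}(\eps)\to0$, we have, for every $\Phi$,
\begin{align}\label{eq:new}
\E\,\Phi(|L_{n}-\mu_{n}|)\geq c\,\Phi\left(\frac{\eps c}{5\varphi(n)}\right).
\end{align}
In particular, $\E\,\Phi(|L_{n}-\mu_{n}|)$ is at least each of
\begin{align}\label{eq:old}
\varphi(n)\sum_{1\leq j\leq c/(8\varphi(n))}\Phi\left(\frac{\eps}{2}\left(\frac{c}{8\varphi(n)}+j\right)\right)+\frac{c}{8}\,\Phi\left(\frac{\eps c}{16\varphi(n)}\right)\quad\text{and}\quad\frac{c}{4}\,\Phi\left(\frac{\eps c}{16\varphi(n)}\right).
\end{align}
\end{theorem}

\noindent\textbf{Proof.} Let $h:=\lfloor m/2\rfloor$. Since $m\geq2$, we have $h(m-h)\geq2m^{2}/9$, and \eqref{eq:threshold} gives $D_{n}\leq2\eps m/45$. Pair the first $h$ indices with the last $h$. By the triangle inequality and \eqref{eq:key},
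\begin{align*}
\sum_{i=1}^{m}|\ell_{n}(u_{i})-\mu_{n}|\geq\sum_{i=1}^{h}\big(\ell_{n}(u_{i+m-h})-\ell_{n}(u_{i})\big)\geq\eps h(m-h)-hD_{n}\geq\left(\frac{2}{9}-\frac{1}{45}\right)\eps m^{2}=\frac{\eps m^{2}}{5}.
\end{align*}
By \eqref{eq:Jensen}, (iii), and the convexity and monotonicity of $\Phi$,
\begin{align*}
\E\,\Phi(|L_{n}-\mu_{n}|)\geq\varphi(n)\sum_{i=1}^{m}\Phi(|\ell_{n}(u_{i})-\mu_{n}|)\geq m\varphi(n)\,\Phi\left(\frac{\eps m}{5}\right)\geq c\,\Phi\left(\frac{\eps c}{5\varphi(n)}\right).
\end{align*}
Finally, in either expression in \eqref{eq:old}, the arguments of $\Phi$ are at most $\eps c/(8\varphi(n))$ and the coefficients add up to at most $c/4$.\hfill$\Box$

\section{The Binary LCS Case}\label{sec:LCS}

In this section and the next, $X=(X_{i})_{i\geq1}$ and $Y=(Y_{i})_{i\geq1}$ are independent i.i.d.\ binary sequences with $\P(X_{1}=1)=\P(Y_{1}=1)=p=1-q\in(0,1)$, and $L_{n}$ is the length of the LCS of their first $n$ letters. Let $U_{n}$ be the number of zeros in $\Z$, and let $N_{n}:=2n-U_{n}$. The transformation $\mathcal{R}$ replaces a uniformly chosen one of $\Z$ by a zero, and does nothing if $N_{n}=0$.

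Given $U_{n}=u$, the law of $\Z$ is the only permutation-invariant law on the elements of $\{0,1\}^{2n}$ with $u$ zeros, and $\mathcal{R}$ preserves permutation invariance. So (i) holds for any set of consecutive integers in $[0,2n]$. Changing one letter changes $L_{n}$ by at most one. So (ii) holds with $A=1$, and
\begin{align}\label{eq:Lip}
|\ell_{n}(u+1)-\ell_{n}(u)|\leq1,\qquad0\leq u<2n.
\end{align}

\subsection{The Effect of the Random Transformation}

The applications in~\cite{GHL} use \cite[Theorem 2.2]{LM} through its consequence that, for small $p$, there are $\eps>0$ and $c_{1}>0$ with
\begin{align}\label{eq:exp}
\Delta_{n}(\eps)\leq e^{-c_{1}n},\qquad\text{for all large }n.
\end{align}

\begin{theorem}\label{thm:drift}
If $0<p\leq10^{-4}$, then \eqref{eq:exp} holds with $\eps=10^{-4}$ and some $c_{1}=c_{1}(p)>0$.
\end{theorem}

For comparison, the explicit threshold on $p$ in~\cite{HM} is below $10^{-35}$ for a binary alphabet. The cells used below, their independence, and the count \eqref{eq:flip} are taken from \cite[Sections 4 and 5]{LM}. What shortens the proof is that the optimal alignment is controlled by a single first moment estimate, which is then compared with a lower bound on $\gamma^{*}$. The idea of detecting the effect of a letter change by comparing first-order constants appears in~\cite{AHM}, and bounding $\gamma^{*}$ by a greedy matching is classical (cf.~\cite{Deken}).

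Call a rule that selects a prefix of $X$ and a prefix of $Y$ {\it non-anticipating} if, whenever it selects $(x,y)$, it does so for all sequences that begin with $x$ and $y$. For such a rule, the pair of sequences left after removing the prefixes is independent of the prefixes and has the law of $(X,Y)$.

\begin{lemma}\label{lem:greedy}
For every $p\in(0,1)$,
\begin{align*}
\gamma^{*}\geq\frac{1+2pq^{2}}{1+3pq}=q+\frac{p^{2}(2-p)}{1+3pq}.
\end{align*}
\end{lemma}

\noindent\textbf{Proof.} Apply the following non-anticipating rule repeatedly.
\begin{itemize}
\item If the first letters agree (probability $1-2pq$), match and remove them.
\item If one sequence begins with $1$ and the other with $01$ (probability $2p^{2}q$), remove these three letters and match the ones.
\item If one sequence begins with $1$ and the other with $00$ (probability $2pq^{2}$), remove from each the prefix ending at its second zero, and match both pairs of zeros. This removes $3+2/q$ letters on average.
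\end{itemize}
The steps are i.i.d. On average, a step makes $1+2pq^{2}$ matches and removes $2+6pq$ letters, that is, by symmetry, $1+3pq$ from each sequence. The law of large numbers gives the claim.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:drift}.} {\it Step 1: Cells.} A pair of prefixes has {\it type} $v\in\mathbb{Z}$ if both end with a one, and the number of zeros in the $X$-prefix minus that in the $Y$-prefix is $v$. For $t\geq0$, let $\xi_{t}$ indicate that $X$ has a one preceded by exactly $t$ zeros in total, and define $\eta_{t}$ likewise for $Y$. These are independent Bernoulli$(p)$ variables. With $v^{\pm}:=\max(\pm v,0)$, let
\begin{align*}
T:=\min\{t\geq0:\,\xi_{t+v^{+}}=\eta_{t+v^{-}}=1\}.
\end{align*}
The {\it $v$-cell} consists of the shortest prefixes that end with a one and contain $T+v^{+}$ and $T+v^{-}$ zeros, respectively. It is contained in every pair of prefixes of type $v$, and so selecting it is non-anticipating. For $v\neq0$, let $W$ be the number of ones on the side of the cell with fewer zeros, not counting its last letter. For $v=0$, let $W:=0$.

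Write $\Gamma_{\theta}$ for the number of failures before the first success in Bernoulli$(\theta)$ trials, so that
\begin{align}\label{eq:geom}
\E e^{-a\Gamma_{\theta}}=\frac{\theta e^{a}}{\theta+e^{a}-1}\leq\frac{\theta e^{a}}{\theta+a},\qquad a>0.
\end{align}
Then $T$ has the law of $\Gamma_{p^{2}}$. For $v>0$, we have $W\geq\sum_{t<T}\eta_{t}$. This sum has the law of $\Gamma_{p}$, as is seen by conditioning on $Y$ and inspecting $\xi_{t+v}$ at the successive $t$ with $\eta_{t}=1$. The case $v<0$ is symmetric.

\smallskip
{\it Step 2: A first moment estimate.} Let $\alpha:=3p^{2}/2$ and $\beta:=200p\leq0.02$, and give the $v$-cell the weight
\begin{align*}
w_{v}:=(3/2)^{2-|v|}\,e^{-\alpha T-\beta(W-2)}.
\end{align*}
Apply \eqref{eq:geom} to $T$ when $v=0$. When $v\neq0$, use $T\geq0$ and apply \eqref{eq:geom} to the lower bound on $W$. Since $\sum_{v\neq0}(3/2)^{2-|v|}=9$,
\begin{align*}
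\sum_{v\in\mathbb{Z}}\E w_{v}\leq\frac{9}{4}\cdot\frac{2}{5}\,e^{\alpha+2\beta}+\frac{9}{201}\,e^{3\beta}\leq0.9\,e^{0.041}+0.045\,e^{0.06}<0.99.
\end{align*}
For $\mathbf{v}=(v_{1},\ldots,v_{k})\in\mathbb{Z}^{k}$, remove from $(X,Y)$ its $v_{1}$-cell, then the $v_{2}$-cell of what remains, and so on. These $k$ cells are independent. Let $w(\mathbf{v})$ be the product of their weights, the empty product being one. Then
\begin{align}\label{eq:Q}
Q:=\sum_{k\geq0}\sum_{\mathbf{v}\in\mathbb{Z}^{k}}w(\mathbf{v})\qquad\text{satisfies}\qquad\E Q\leq\sum_{k\geq0}0.99^{k}=100.
\end{align}

{\it Step 3: The optimal alignment.} Among the matchings of equal letters that realize $L_{n}$, choose one that minimizes the sum of the positions of the matched ones. Cut $\Z$ after each of its $k$ matched pairs of ones. This gives $k+1$ pieces, the last possibly empty. Let the $i$-th piece have $x_{i}$ zeros on the $X$-side and $y_{i}$ zeros on the $Y$-side, and let $v_{i}:=x_{i}-y_{i}$. By optimality, $L_{n}=k+\sum_{i\leq k+1}\min(x_{i},y_{i})$, that is,
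\begin{align}\label{eq:score}
2L_{n}-U_{n}=\sum_{i=1}^{k}(2-|v_{i}|)-|v_{k+1}|.
\end{align}
The first $k$ pieces are the successive cells of $\mathbf{v}:=(v_{1},\ldots,v_{k})$. Otherwise, we could shrink the first piece that is not a cell to the cell of the same type. This passes equally many zeros on both sides to the next piece, so it keeps the score and lowers the sum of positions, a contradiction. Let $T_{i}$ and $W_{i}$ be the values of $T$ and $W$ for these cells, and note that $\sum_{i}T_{i}\leq n$.

Now turn a single one into a zero. If it is one of the $2k$ matched ones, the score drops by at most one. If it is unmatched, the score does not drop. If it is counted by some $W_{i}$, the score rises, because the new zero is on the side of the $i$-th piece with fewer zeros. Summing over all ones,
\begin{align}\label{eq:flip}
N_{n}G_{n}\geq\sum_{i=1}^{k}(W_{i}-2).
\end{align}
Since $Q\geq w(\mathbf{v})$, it follows from \eqref{eq:score} and \eqref{eq:flip} that, almost surely,
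\begin{align}\label{eq:pointwise}
\beta N_{n}G_{n}\geq(2L_{n}-U_{n})\ln(3/2)-\alpha n-\ln Q.
\end{align}

{\it Step 4: Conclusion.} Recall the bounded differences inequality~\cite{McD}: if changing one letter of $\Z$ changes $F=F(\Z)$ by at most $K$, then $\P(|F-\E F|\geq t)\leq2e^{-t^{2}/(nK^{2})}$. It applies to $N_{n}$ with $K=1$, and to $2L_{n}-U_{n}$ with $K=3$. Moreover, $\E N_{n}=2pn$ and, by Lemma~\ref{lem:greedy}, $\E(2L_{n}-U_{n})/n\to2(\gamma^{*}-q)>3.99p^{2}$. Together with \eqref{eq:Q} and Markov's inequality, this shows that, outside an event of exponentially small probability,
\begin{align*}
N_{n}\leq2.5\,pn,\qquad2L_{n}-U_{n}\geq3.9\,p^{2}n,\qquad\ln Q\leq0.01\,p^{2}n.
\end{align*}
As $\ln(3/2)>0.4$, \eqref{eq:pointwise} then gives $200pN_{n}G_{n}\geq0.05\,p^{2}n$, and so $G_{n}\geq10^{-4}$.\hfill$\Box$

\subsection{Moments and Exponential Moments}

For $\Phi(x)=x^{r}$, $r\geq1$, and $\Phi(x)=e^{sx}$, $s>0$, the best bounds of~\cite{GHL} (Examples 4.5 and 4.6) are those of the next theorem with $\eps|\zeta|/2$ in place of $\eps|\zeta|$.

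\begin{theorem}\label{thm:moments}
Let $p$ and $\eps$ be such that $\Delta_{n}(\eps)\to0$, and let $\zeta\sim\mathcal{N}(0,2pq)$. Then, for every $\Phi$,
\begin{align*}
\liminf_{n\to\infty}\E\,\Phi\left(\frac{|L_{n}-\mu_{n}|}{\sqrt{n}}\right)\geq\E\,\Phi(\eps|\zeta|).
\end{align*}
\end{theorem}

\noindent\textbf{Proof.} Fix $M>0$, let $b_{n}:=\lceil2nq\rceil$, and let $\mathcal{U}_{n}$ consist of the integers $b_{n}+j$ with $|j|\leq M\sqrt{n}$. By the de Moivre--Laplace theorem, $\sqrt{n}\,\P(U_{n}=b_{n}+j)=(1+o(1))f(j/\sqrt{n})$ uniformly in these $j$, where $f$ is the density of $\zeta$. So $\varphi(n)$ can be taken of order $n^{-1/2}$, and $D_{n}=o(\sqrt{n})$. By \eqref{eq:key}, for $j\geq1$ the two numbers $|\ell_{n}(b_{n}\pm j)-\mu_{n}|$ have average at least $(\eps j-D_{n}/2)^{+}$. By \eqref{eq:Jensen} and convexity,
\begin{align*}
\E\,\Phi\left(\frac{|L_{n}-\mu_{n}|}{\sqrt{n}}\right)\geq\frac{2+o(1)}{\sqrt{n}}\sum_{1\leq j\leq M\sqrt{n}}f\left(\frac{j}{\sqrt{n}}\right)\Phi\left(\frac{(\eps j-D_{n}/2)^{+}}{\sqrt{n}}\right).
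\end{align*}
Since $\Phi$ is continuous, the right-hand side tends to $\int_{-M}^{M}\Phi(\eps|x|)f(x)\,dx$. Now let $M\to\infty$.\hfill$\Box$

\section{An Upper Bound on the Rate Function}\label{sec:rate}

By the superadditivity of the score and Fekete's lemma, the limit
\begin{align*}
r(s):=-\lim_{n\to\infty}\frac{1}{n}\ln\P(L_{n}\geq sn)
\end{align*}
exists in $[0,\infty]$. In \cite[Theorems 5.4 and 5.7]{GHL}, a local quadratic upper bound on $r$ is obtained through moment generating functions and convex duality. It also follows directly from \eqref{eq:key}, by the standard device of conditioning on an atypical number of zeros.

\begin{theorem}\label{thm:rate}
Let \eqref{eq:exp} hold, and let $x_{0}:=\min(p,\sqrt{c_{1}pq/2})$. Then
\begin{align*}
r(s)\leq\frac{(s-\gamma^{*})^{2}}{2\eps^{2}pq},\qquad\text{for }\,\gamma^{*}<s<\gamma^{*}+2\eps x_{0}.
\end{align*}
\end{theorem}

\noindent\textbf{Proof.} Fix $x$ with $(s-\gamma^{*})/(2\eps)<x<x_{0}$, and let $\mathcal{U}_{n}$ consist of the integers from $b_{n}=\lceil2nq\rceil$ to $k_{n}:=\lfloor2n(q+x)\rfloor$. Let $u=2ny\in\mathcal{U}_{n}$. The usual lower bound on binomial probabilities \cite[Theorem 11.1.4]{CT} and the inequality $\ln t\leq t-1$ give
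\begin{align*}
\P(U_{n}=u)\geq\frac{1}{(2n+1)^{2}}\exp\left(-2n\left[y\ln\frac{y}{q}+(1-y)\ln\frac{1-y}{p}\right]\right)\geq\frac{e^{-2nx^{2}/(pq)}}{(2n+1)^{2}}=:\varphi(n).
\end{align*}
Since $2x^{2}/(pq)<c_{1}$, we have $D_{n}\to0$. By \eqref{eq:Lip}, $|\ell_{n}(b_{n})-\mu_{n}|\leq\E|U_{n}-b_{n}|=O(\sqrt{n})$. Hence \eqref{eq:key} yields $\liminf_{n}\ell_{n}(k_{n})/n\geq\gamma^{*}+2\eps x>s$. Since $L_{n}/n\leq s+\mathbf{1}_{\{L_{n}\geq sn\}}$,
\begin{align*}
\P(L_{n}\geq sn)\geq\varphi(n)\,\P(L_{n}\geq sn\,|\,U_{n}=k_{n})\geq\varphi(n)\left(\frac{\ell_{n}(k_{n})}{n}-s\right).
\end{align*}
Therefore $r(s)\leq2x^{2}/(pq)$. Let $x$ decrease to $(s-\gamma^{*})/(2\eps)$.\hfill$\Box$

\section{Beyond Alignment Scores: Discussion}\label{sec:disc}

Section~\ref{sec:main} uses nothing about alignments. It holds for any real function of a finite-valued random element, and with any real number in place of $\mu_{n}$. In this generality, \eqref{eq:new} is close to optimal. If $U_{n}$ is uniform on $\{1,\ldots,m\}$ and the function is $\eps U_{n}$, then one may take $c=1$ and $\varphi(n)=1/m$, and the first absolute central moment is at most $\eps m/4$. So the $5$ in \eqref{eq:new} cannot be replaced by a number below $4$.

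Since \eqref{eq:threshold} is a fixed threshold, Theorem~\ref{thm:unif} can also be applied conditionally on a second statistic. By Markov's inequality, the values of that statistic at which the conditional form of \eqref{eq:threshold} fails have total probability $O(\Delta_{n}(\eps))$. Averaging \eqref{eq:new} over the other admissible values recovers \cite[Theorem 2.1]{LMSZ}.

Finally, comparing the score at distant values of $U_{n}$ is not a new idea. It underlies the reversed Lipschitz conditions of~\cite{BM}, \cite{LM} and~\cite{HM}, and it is close in spirit to Chatterjee's coupling method~\cite{Chatterjee}. In~\cite{LM} and~\cite{HM}, the comparison is made along a random path, by means of martingale inequalities and the exponential estimate \eqref{eq:exp}. Lemma~\ref{lem:key} shows that, for the conditional mean, neither is needed.

\end{document}
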